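\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{setup}[theorem]{Setup}

\begin{document}

\title[Central elements of posets]{Central elements of posets: exact constants for few covers and a new upper bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{06A07, 05C69}
\keywords{partially ordered set, order ideal, central element, hard-core model}

\begin{abstract}
Let $\delta$ be the largest number such that every finite poset has an element lying in a fraction between $\delta$ and $1-\delta$ of its order ideals. In 1985 Linial and Saks proved that $\delta>0.169$, and a construction of Shearer gave $\delta\le 0.197$. For each $k\le5$, we determine the corresponding constant for posets in which every element has at most $k$ upper covers. For $k=5$ it equals $0.19686\ldots$, which agrees with Shearer's figure. We then show that this is not the value of $\delta$, by constructing posets of height two which give $\delta<0.19679$.
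\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An {\em order ideal} of a finite non-empty poset $P$ is a downward closed subset of $P$. For $x\in P$, let $p(x)$ be the fraction of the order ideals of $P$ that contain $x$. An element is {\em central} when $p(x)$ is far from both $0$ and $1$, and the most central element of $P$ is measured by
\[
c(P)=\max_{x\in P}\ \min\{p(x),\,1-p(x)\}.
\]
Such elements are the natural queries when an unknown ideal has to be identified by membership tests~\cite{LS2}. The following problem comes from the work of Sands~\cite{Sa} and of Linial and Saks~\cite{LS1}.

\begin{problem}\label{prob}
Determine $\delta=\inf_P c(P)$, where $P$ runs over all finite non-empty posets.
\end{problem}

Sands~\cite{Sa} bounded $c(P)$ away from zero for posets of bounded height. In~\cite{LS1}, it was proved that
\begin{equation}\label{eq:LS}
\delta\ge\frac{3-\log_2 5}{4}=0.1695\ldots.
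\end{equation}
The same paper reports the upper bound $\delta\le0.197$, due to Shearer, and we know of no later improvement of this upper bound. Trees, series-parallel posets and interval orders were treated in~\cite{FLST}. The analogous question for linear extensions is the $1/3$--$2/3$ conjecture; see~\cite{ACPP} for recent progress on it.

Here we approach Problem~\ref{prob} through the number of covers. Let $\delta_k$ be the infimum of $c(P)$ over the posets, of any height, in which every element has at most $k$ upper covers. Then $\delta_1\ge\delta_2\ge\cdots$ and $\delta=\lim_k\delta_k$. Let $\sigma_k$ be the solution in $(0,1/2)$ of
\begin{equation}\label{eq:sigma}
\frac{\sigma}{1-\sigma}=\left(\frac{1-2\sigma}{1-\sigma}\right)^{k}.
\end{equation}
It exists and is unique, since on $[0,1/2]$ the left side increases from $0$ to $1$ and the right side decreases from $1$ to $0$. The first values are
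\[
\sigma_1=\tfrac13,\quad \sigma_2=\tfrac{5-\sqrt5}{10},\quad
\sigma_3\approx0.24109,\quad \sigma_4\approx0.21600,\quad \sigma_5\approx0.19687.
\]

We prove the following.
\begin{itemize}
\item $\delta_k\ge\sigma_k$ for every $k\ge1$ (Proposition~\ref{prop:lower}).
\item $\delta_k=\sigma_k$ for $1\le k\le5$ (Theorem~\ref{thm:five}).
\item There is a poset $P$ of height two with $c(P)<0.19679<\sigma_5$ (Theorem~\ref{thm:upper}).
\end{itemize}
Thus Problem~\ref{prob} is solved for posets with at most five upper covers per element, and the upper bound from 1985 is not sharp. We do not determine $\delta$ itself, and the numerical gain in the upper bound is small.

We have not seen Shearer's construction. Since $\sigma_5$ rounds to $0.197$, it may well be the family of $5$-regular examples in Section~\ref{sub:regular}, and we claim no novelty for that family.

Our tools come from the study of random independent sets. The recursion on trees, and the fact that it forgets its boundary values in degree at most five, go back to Kelly~\cite{Ke}; see also~\cite{We}. The use of the FKG inequality in Proposition~\ref{prop:lower} parallels an argument in~\cite{DJPR} for vertex-transitive bipartite graphs. The change of variable in Lemma~\ref{lem:near} is a standard one in proofs of correlation decay; see~\cite{LLY}. What is new in the construction is that every vertex of a $5$-regular graph receives one additional neighbour of large degree. This neighbour is rarely occupied. It lowers the occupation probabilities slightly, while the recursion still forgets its boundary values.

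Section~\ref{sec:defs} fixes notation and translates posets of height two into graphs. Section~\ref{sec:prelim} contains lemmas on graphs of large girth and on order-reversing maps. In Section~\ref{sec:five} we compute $\delta_1,\dots,\delta_5$, and in Section~\ref{sec:upper} we give the new construction. The results are combined in Section~\ref{sec:concl}.

\section{Order ideals, independent sets and other definitions}\label{sec:defs}

\subsection{Notation for posets}
All posets are finite and non-empty. We call $y$ an {\em upper cover} of $x$ if $x<y$ and no element lies strictly between them. The {\em height} of a poset is the largest number of elements in a chain. Both $\emptyset$ and $P$ count as order ideals of $P$. The order ideals form a distributive lattice under union and intersection, and so do the order ideals containing a given element.

We use the FKG inequality in the following form.

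\begin{proposition}[\cite{FKG}]\label{prop:FKG}
Let $L$ be a finite distributive lattice with the uniform probability measure, and let $E_1,\dots,E_m$ be downward closed subsets of $L$. Then
\[
\Pr(E_1\cap\dots\cap E_m)\ge\Pr(E_1)\cdots\Pr(E_m).
\]
\end{proposition}

\subsection{Posets of bipartite graphs}
All graphs are finite and simple. The {\em girth} of a graph is the length of its shortest cycle. For a vertex $v$ of a graph $G$, let $q_G(v)$ be the fraction of the independent sets of $G$ that contain $v$. Deleting $v$ maps these sets injectively to independent sets avoiding $v$, so $q_G(v)\le1/2$.

If $G$ is bipartite with sides $A$ and $B$, let $P_G$ be the poset on $A\cup B$ whose strict relations are $a<b$ for the edges $ab$ with $a\in A$ and $b\in B$.

\begin{lemma}\label{lem:dictionary}
For every bipartite graph $G$ we have $c(P_G)=\max_v q_G(v)$.
\end{lemma}

\begin{proof}
A set $I$ is an order ideal of $P_G$ exactly when no edge joins $A\setminus I$ to $B\cap I$. Hence $I\mapsto(A\setminus I)\cup(B\cap I)$ is a bijection from order ideals to independent sets. It gives $p(a)=1-q_G(a)$ for $a\in A$ and $p(b)=q_G(b)$ for $b\in B$. The claim follows from $q_G\le1/2$.
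\end{proof}

\section{Preliminaries}\label{sec:prelim}

The lemmas of this section are standard. We prove them in the forms that we need.

\subsection{Combinatorial lemmas}
A {\em covering} of a graph $G$ is a graph $G'$ with a surjection $V(G')\to V(G)$ that maps the neighbours of each vertex bijectively onto the neighbours of its image.

\begin{lemma}\label{lem:cover}
Every graph has bipartite coverings of arbitrarily large girth.
\end{lemma}

\begin{proof}
Let $G=(V,E)$. Define $G'$ on $V\times\mathbb F_2^{E}$ by joining $(u,s)$ to $(v,s+\mathbf 1_e)$ for every edge $e=uv$ and every $s$. This is a covering of $G$. A closed walk in $G'$ projects to a closed walk that uses each edge of $G$ an even number of times. In particular $G'$ is bipartite.

The projection of a cycle of $G'$ never returns along the edge it has just used. Its edges therefore form a subgraph of minimum degree at least two, which contains a cycle of $G$. Every edge of that cycle is used at least twice. So the girth of $G'$ is at least twice that of $G$, and we iterate the construction.
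\end{proof}

Suppose that $r\ge1$ and that $G$ has girth greater than $2r+1$. The vertices at distance at most $r$ from a vertex $v$ induce a tree $T$, which we root at $v$. Call a function $R\colon V(T)\to[0,1]$ {\em admissible} if
\begin{equation}\label{eq:rec}
R(u)=\prod_{w\text{ child of }u}\frac1{1+R(w)}
\end{equation}
for every vertex $u$ of depth less than $r$.

\begin{lemma}\label{lem:tree}
In this situation, $q_G(v)$ is a convex combination of numbers of the form $R(v)/(1+R(v))$ with $R$ admissible.
\end{lemma}

\begin{proof}
Let $S$ be a uniformly random independent set of $G$, and condition on $S\setminus V(T)$. Delete from $T$ the vertices that have a neighbour in $S\setminus V(T)$. They all have depth $r$, so a tree $T'$ remains, and $S\cap V(T)$ is a uniformly random independent set of $T'$.

For $u\in T'$, consider the subtree of $T'$ formed by $u$ and its descendants. Let $N_1(u)$ and $N_0(u)$ count its independent sets that contain $u$ and avoid $u$, respectively. With products over the children of $u$ in $T'$,
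\[
N_1(u)=\prod_w N_0(w),\qquad N_0(u)=\prod_w\bigl(N_0(w)+N_1(w)\bigr).
\]
Put $R(u)=N_1(u)/N_0(u)$ on $T'$, and $R(u)=0$ on the deleted vertices. Then $R$ is admissible, and the conditional probability of $v\in S$ is $R(v)/(1+R(v))$. Averaging over the conditioning proves the lemma.
\end{proof}

\subsection{Analytic lemmas}
We order $[0,1]^n$ coordinatewise.

\begin{lemma}\label{lem:iterate}
Let $\Phi\colon[0,1]^n\to[0,1]^n$ be continuous and order-reversing. Define
\[
L_0=(0,\dots,0),\quad U_0=(1,\dots,1),\quad L_{i+1}=\Phi(U_i),\quad U_{i+1}=\Phi(L_i).
\]
Then $L_i\to L$ and $U_i\to U$, where $L\le U$, $L=\Phi(U)$ and $U=\Phi(L)$.
\end{lemma}

\begin{proof}
The inequalities $L_i\le L_{i+1}\le U_{i+1}\le U_i$ hold for $i=0$, and applying $\Phi$ carries them from $i$ to $i+1$. Both sequences therefore converge, and the equations follow by continuity.
\end{proof}

\begin{lemma}\label{lem:H}
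For $j\in\{1,2,3,4\}$, the function
\[
H_j(x)=\frac1{(1+x)^{j}\,(x^{-1/j}-1)}
\]
is strictly increasing on $(0,1)$.
\end{lemma}

\begin{proof}
With $u=x^{1/j}$ we have
\[
(\log H_j)'(x)=\frac1{jx(1-u)}-\frac{j}{1+x},
\]
which is positive exactly when $(j^2-1)u^j-j^2u^{j+1}<1$. On $[0,1]$ the left side is largest at $u=(j-1)/j$, where it equals $(j-1)^{j+1}/j^j$. For $j=1,2,3,4$ this is $0$, $1/4$, $16/27$ and $243/256$.
\end{proof}

\section{Posets with at most five upper covers}\label{sec:five}

The goal of this section is the exact value of $\delta_k$ for small $k$.

\begin{theorem}\label{thm:five}
For $1\le k\le5$ we have $\delta_k=\sigma_k$.
\end{theorem}

\subsection{The lower bound}
This direction holds for every $k$.

\begin{proposition}\label{prop:lower}
If every element of $P$ has at most $k$ upper covers, then $c(P)\ge\sigma_k$.
\end{proposition}

\begin{proof}
Write $c=c(P)$. We may assume $c<1/2$. Every $x\in P$ satisfies $p(x)\le c$ or $p(x)\ge1-c$, and we let
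\[
M=\{x\in P: p(x)\ge1-c\}.
\]
If $x$ is minimal in $P$, then $I\mapsto I\cup\{x\}$ maps the ideals avoiding $x$ injectively to ideals containing $x$. So $p(x)\ge1/2$, and $M$ is non-empty.

Let $a$ be a maximal element of $M$, and let $b_1,\dots,b_m$ be its upper covers in $P$, where $m\le k$. None of them is in $M$, so $p(b_i)\le c$. Choose $I$ uniformly among the ideals containing $a$. Every ideal containing $b_i$ contains $a$, and hence
\[
\Pr(b_i\notin I)=1-\frac{p(b_i)}{p(a)}\ge\frac{1-2c}{1-c}.
\]
These events are downward closed, so Proposition~\ref{prop:FKG} gives
\[
\Pr(b_1,\dots,b_m\notin I)\ge\left(\frac{1-2c}{1-c}\right)^{k}.
\]
If $I$ contains none of the $b_i$, then $a$ is maximal in $I$, and $I\setminus\{a\}$ is an ideal avoiding $a$. This assignment is injective. Therefore
\[
\left(\frac{1-2c}{1-c}\right)^{k}\le\frac{1-p(a)}{p(a)}\le\frac{c}{1-c}.
\]
Comparing with~\eqref{eq:sigma}, we get $c\ge\sigma_k$.
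\end{proof}

\subsection{Regular graphs of large girth}\label{sub:regular}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
By Proposition~\ref{prop:lower}, it remains to prove $\delta_k\le\sigma_k$. For $k=1$, the chain with two elements has $c(P)=1/3$.

Let $2\le k\le5$ and $j=k-1$. Apply Lemma~\ref{lem:iterate} to $\Phi(x)=(1+x)^{-j}$. The limits satisfy $L=(1+U)^{-j}$ and $U=(1+L)^{-j}$, so they lie in $(0,1)$. Solving the first equation for $U$ gives
\[
L^{-1/j}-1=U=(1+L)^{-j},
\]
that is, $H_j(L)=1$. Likewise $H_j(U)=1$. By Lemma~\ref{lem:H}, $L$ and $U$ have a common value $\xi_k$, and $\xi_k(1+\xi_k)^{k-1}=1$. Substitution in~\eqref{eq:sigma} shows that
\begin{equation}\label{eq:xik}
\sigma_k=\frac{\xi_k}{1+2\xi_k}.
\end{equation}

By Lemma~\ref{lem:cover}, the complete graph $K_{k+1}$ has a bipartite covering $G_r$ of girth greater than $2r+1$. It is $k$-regular, so every element of $P_{G_r}$ has at most $k$ upper covers. Let $v$ be a vertex of $G_r$, and let $R$ be admissible on the tree of radius $r$ around $v$. Every non-root vertex of depth less than $r$ has $j$ children. By induction on $i$, we have $L_i\le R(u)\le U_i$ whenever $u$ has depth $r-i\ge1$. It follows that, uniformly in $v$ and $R$,
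\[
R(v)\longrightarrow(1+\xi_k)^{-k}=\frac{\xi_k}{1+\xi_k}\qquad(r\to\infty).
\]
Lemmas~\ref{lem:tree} and~\ref{lem:dictionary}, together with~\eqref{eq:xik}, now give $c(P_{G_r})\to\sigma_k$.
\end{proof}

We record a numerical bound. Since $0.3247\cdot1.3247^4<1$, we have $\xi_5>0.3247$, and so
\begin{equation}\label{eq:sigma5}
\sigma_5>\frac{0.3247}{1.6494}>0.19685 .
\end{equation}

\section{A new upper bound}\label{sec:upper}

We now show that more covers allow a smaller constant.

\begin{theorem}\label{thm:upper}
There is a poset $P$ of height two, in which every element has at most $31$ upper covers, such that $c(P)<0.19679$.
\end{theorem}

\subsection{The construction}

\begin{setup}\label{setup}
Take $31$ disjoint copies of $K_6$, and number the vertices of each copy from $1$ to $6$. Add six vertices $h_1,\dots,h_6$, and join $h_i$ to the $i$th vertex of every copy. For $r\ge2$, let $G_r$ be a bipartite covering of this graph with girth greater than $2r+1$. The vertices of $G_r$ lying over $h_1,\dots,h_6$ are called {\em hubs}, and the others are called {\em ordinary}.
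\end{setup}

The graphs $G_r$ exist by Lemma~\ref{lem:cover}. An ordinary vertex is adjacent to five ordinary vertices and one hub, and a hub is adjacent to $31$ ordinary vertices. In the tree of radius $r$ around any vertex, the non-root vertices are therefore of three types. At depth less than $r$, their children are as follows.
\begin{enumerate}[(1)]
\item An ordinary vertex with an ordinary parent has four children of type~(1) and one of type~(3).
\item An ordinary vertex whose parent is a hub has five children of type~(1).
\item A hub has $30$ children of type~(2).
\end{enumerate}
Accordingly, the recursion~\eqref{eq:rec} is governed by the order-reversing map
\begin{equation}\label{eq:Phi}
\Phi(x,y,z)=\left(\frac1{(1+x)^4(1+z)},\ \frac1{(1+x)^5},\ \frac1{(1+y)^{30}}\right)
\end{equation}
of $[0,1]^3$. Eliminating $y$ and $z$ will lead to the functions
\[
Z(x)=\bigl(1+(1+x)^{-5}\bigr)^{-30},\qquad
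F(x)=\frac1{(1+x)^4\,(1+Z(x))}
\]
on $[0,1]$. Here $Z$ is strictly increasing, and $F$ is strictly decreasing with values in $(0,1)$. In particular $F$ has a unique fixed point, which we denote by $\xi$.

\subsection{Orbits of period two}
We need to know that $F$ exchanges no two distinct points. The first lemma confines such a pair to a short interval, and the second shows that $F$ is contracting on that interval in a suitable coordinate.

\begin{lemma}\label{lem:far}
If $a,b\in[0,1]$ satisfy $F(a)=b$ and $F(b)=a$, then $b<0.36$.
\end{lemma}

\begin{proof}
Both $a$ and $b$ lie in $(0,1)$. From $b=F(a)\le(1+a)^{-4}$ we get $a\le b^{-1/4}-1$. Combined with $a=F(b)$, this gives
\[
1+Z(b)=\frac1{(1+b)^4\,a}\ge H_4(b).
\]
It is therefore enough to show that $H_4(x)-1>Z(x)$ on $[0.36,1)$. Both $H_4$ and $Z$ are increasing, the former by Lemma~\ref{lem:H}. So the inequality holds on an interval $[s,t)$ as soon as $H_4(s)-1>Z(t)$. Direct evaluation gives the following bounds.
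\[
\begin{array}{cc|cc}
s&t&H_4(s)-1\text{ is greater than}&Z(t)\text{ is less than}\\ \hline
0.36&0.38&0.0045&0.0043\\
0.38&0.41&0.0075&0.0071\\
0.41&0.45&0.0132&0.0130\\
0.45&0.49&0.0238&0.0218\\
0.49&0.54&0.0390&0.0380\\
0.54&0.60&0.0670&0.0660\\
0.60&0.68&0.1200&0.1160\\
0.68&0.80&0.2400&0.2200\\
0.80&1&0.6600&0.4000
\end{array}
\]
These nine intervals cover $[0.36,1)$.
\end{proof}

\begin{lemma}\label{lem:near}
Let $\varphi(x)=2\operatorname{arsinh}\sqrt x$. For $0<x\le0.36$,
\[
|(\varphi\circ F)'(x)|<\varphi'(x).
\]
\end{lemma}

\begin{proof}
We have $\varphi'(x)=1/\sqrt{x(1+x)}$, and hence
\begin{equation}\label{eq:ratio}
\frac{|(\varphi\circ F)'(x)|}{\varphi'(x)}
=\frac{(1+x)\,|F'(x)|}{F(x)}\cdot\sqrt{\frac{x}{1+x}\cdot\frac{F(x)}{1+F(x)}}.
\end{equation}
We bound the two factors separately.

Put $y=(1+x)^{-5}$. Logarithmic differentiation gives
\[
\frac{(1+x)\,|F'(x)|}{F(x)}
=4+\frac{150\,y}{1+y}\cdot\frac{Z(x)}{1+Z(x)}
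\le4+\frac{150\,y}{(1+y)^{31}}.
\]
The function $y(1+y)^{-31}$ decreases for $y\ge1/30$, and $y\ge1.36^{-5}>0.2149$. Since $150\cdot0.2149\cdot1.2149^{-31}<0.078$, the first factor in~\eqref{eq:ratio} is less than $4.078$.

Next put $w=1+x$. As $F(x)\le w^{-4}$, the expression under the square root is at most $(w-1)/(w+w^5)$. The convex function $w+w^5$ lies above its tangent at $\tau=1.3299$, that is,
\[
w+w^5\ge(1+5\tau^4)(w-1)+1-\tau^4(4\tau-5).
\]
From $3.128<\tau^4<3.1281$ and $4\tau-5=0.3196$ we obtain $1+5\tau^4>16.64$ and $\tau^4(4\tau-5)<1$. Thus $(w-1)/(w+w^5)<1/16.64$.

Finally, $4.078^2<16.64$, so the right side of~\eqref{eq:ratio} is less than $1$.
\end{proof}

\begin{proposition}\label{prop:unique}
If $a,b\in[0,1]$ satisfy $F(a)=b$ and $F(b)=a$, then $a=b=\xi$. Moreover, $\xi<0.3245$.
\end{proposition}

\begin{proof}
Suppose that $a\neq b$, say $a<b$. Then $0<a<b<0.36$ by Lemma~\ref{lem:far}, and Lemma~\ref{lem:near} yields
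\[
\varphi(b)-\varphi(a)=\varphi(F(a))-\varphi(F(b))
=\int_a^b|(\varphi\circ F)'(x)|\,dx<\varphi(b)-\varphi(a),
\]
which is absurd. So $a=b$, and this is the fixed point $\xi$.

For $x=0.3245$ we have $x(1+x)^4>0.99867$ and $Z(x)>0.00138$. Hence
\[
\frac{x}{F(x)}>0.99867\cdot1.00138>1.
\]
Since $F$ is decreasing, $\xi<0.3245$.
\end{proof}

\subsection{The occupation probabilities}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Lemma~\ref{lem:iterate} to the map~\eqref{eq:Phi}, and write the limits as $L=(x_-,y_-,z_-)$ and $U=(x_+,y_+,z_+)$. The equations $L=\Phi(U)$ and $U=\Phi(L)$ read
\[
x_\pm=\frac1{(1+x_\mp)^4(1+z_\mp)},\qquad
y_\pm=\frac1{(1+x_\mp)^5},\qquad
z_\pm=\frac1{(1+y_\mp)^{30}}.
\]
The last two give $z_\pm=Z(x_\pm)$, and then the first gives $x_\pm=F(x_\mp)$. By Proposition~\ref{prop:unique},
\[
L=U=(\xi,\eta,\zeta),\qquad\text{where }\eta=(1+\xi)^{-5}\text{ and }\zeta=Z(\xi).
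\]

Let $G_r$ be as in Setup~\ref{setup}. Let $v$ be a vertex of $G_r$, and let $R$ be admissible on the tree of radius $r$ around $v$. If $u$ has type~$(t)$ and depth $r-i\ge1$, then $R(u)$ lies between the $t$th coordinates of $L_i$ and $U_i$. Indeed, this is trivial for $i=0$, and the inductive step is~\eqref{eq:rec} together with the description of the three types. Consequently, as $r\to\infty$, the values of $R$ at the children of $v$ tend to $\xi$, $\eta$ or $\zeta$ according to their type, uniformly in $v$ and $R$.

If $v$ is ordinary, it has five children of type~(1) and one of type~(3). Hence
\[
R(v)\longrightarrow\frac1{(1+\xi)^5(1+\zeta)}=\frac{F(\xi)}{1+\xi}=\frac{\xi}{1+\xi},
\]
and Lemma~\ref{lem:tree} gives $q_{G_r}(v)\to\xi/(1+2\xi)$, uniformly in $v$. By Proposition~\ref{prop:unique},
\[
\frac{\xi}{1+2\xi}<\frac{0.3245}{1.649}<0.19679 .
\]

If $v$ is a hub, it has $31$ children of type~(2). Hence
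\[
R(v)\longrightarrow(1+\eta)^{-31}<Z(\xi)<Z(0.38)<0.0043,
\]
and Lemma~\ref{lem:tree} gives $q_{G_r}(v)<0.0043$ for all hubs once $r$ is large.

For large $r$, every vertex therefore satisfies $q_{G_r}(v)<0.19679$, and $c(P_{G_r})<0.19679$ by Lemma~\ref{lem:dictionary}. The poset $P_{G_r}$ has height two, and no vertex of $G_r$ has degree greater than $31$.
\end{proof}

\section{Conclusions}\label{sec:concl}

Theorems~\ref{thm:five} and~\ref{thm:upper}, together with~\eqref{eq:sigma5}, give the following answer to Problem~\ref{prob} for posets with few covers, and the following bound in general.

\begin{theorem}\label{thm:main}
We have $\delta_k=\sigma_k$ for $1\le k\le5$, and
\[
\delta\le\delta_{31}<0.19679<0.19685<\delta_5 .
\]
\end{theorem}

\begin{corollary}
Every poset with at most five upper covers per element has an element $x$ with $\sigma_5\le p(x)\le1-\sigma_5$, and $\sigma_5$ is the largest constant with this property. Without the restriction on covers the statement is false, even for posets of height two.
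\end{corollary}

The exact value of $\delta$, which lies between the bounds of~\eqref{eq:LS} and Theorem~\ref{thm:main}, remains open. So does the least $k$ with $\delta_k<\delta_5$; our results place it between $6$ and $31$.

\end{document}
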